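\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\td}{\widetilde}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\dist}{\operatorname{dist}}
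\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Dilations of finite rank $n$-tuples]{A short proof of the structure
theorem for isometric dilations of finite rank $n$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson, Kribs and Shpigel described the \wot-closed algebra generated
by the minimal isometric dilation of a contractive $n$-tuple of
matrices. We give a short proof of their theorem, valid for
$2\le n\le\infty$, with or without a pure part. It combines an algebraic
observation of Davidson, Katsoulis and Pitts with a Riemann--Lebesgue
lemma for words in the isometries. The complete unitary invariants and
hyper-reflexivity follow as corollaries.
\end{abstract}
\maketitle

In \cite{DKS}, Davidson, Kribs and Shpigel determined the free semigroup
algebra $\fS$ of the minimal isometric dilation of a contractive
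$n$-tuple of matrices. As a result, they classified the finitely
correlated representations of Bratteli and Jorgensen \cite{BJ}. The
heart of their theorem is that $\fS$ contains a certain finite rank
projection, and that the corresponding corner is a C*-algebra.

Their proof has three main parts. A delicate estimate shows how to pull
vectors back into the original finite dimensional space. The corner is
shown to be self-adjoint using Burnside's theorem, Wedderburn theory and
the fixed points of a completely positive map. Finally, the projection is
placed in $\fS$ by three successive Hahn--Banach arguments on ampliations,
which rely on the factorization of weak-$*$ continuous functionals on the
non-commutative analytic Toeplitz algebra \cite{DP}.

Fuller \cite{Ful} extended the Cuntz case to C*-correspondences. He
greatly simplified the first part, and included an argument of Davidson
for the second. For the third, he follows \cite{DKS}. The classification
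of the representations has also been obtained and extended by Brothier
and his collaborators \cite{BW,BSW,BE}, whose concern is not the algebra
$\fS$. In another direction, Davidson, Katsoulis and Pitts \cite{DKP}
found a structure theorem for arbitrary free semigroup algebras; see
\cite{DDL} for graphs. It provides a canonical projection in $\fS$. But
it describes the complementary corner only up to isomorphism, and does
not compute the projection from the matrices.

The purpose of this note is to prove the full theorem of \cite{DKS}
without any of the three parts above. From \cite{DKP} we borrow one idea,
which is reproved in a few lines as Lemma~\ref{ideal}: the limits of long
words form a left ideal in a von Neumann algebra. The deeper part of that
paper is not needed. Our contribution is the Riemann--Lebesgue property
in Lemma~\ref{RL}(ii), and its use in Lemmas~\ref{pure}
and~\ref{identify} to compute this ideal. The similarity results of
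\cite{DKS} are a separate matter, and are not discussed.

\section{Background}\label{S:background}

Throughout, $2\le n\le\infty$. Infinite sums of positive operators
converge strongly, and $\infty\cdot0=0$. Write $\F_n$ for the set of
words in $n$ letters, including the empty word, and $|w|$ for the length
of $w$. The left shifts $L_i\xi_w=\xi_{iw}$ on $\K_n=\ell^2(\F_n)$
generate a unital \wot-closed algebra $\fL_n$. The ampliations
$L_i^{(\alpha)}$ generate $\fL_n^{(\alpha)}$. This is immediate for finite
$\alpha$. For infinite $\alpha$, which arises only when $n=\infty$, it
holds because each element of $\fL_n$ is a bounded \wot-limit of
polynomials, by Ces\`aro summation \cite{DP}.

Let $S=(S_1,\dots,S_n)$ be isometries on $\H$ with $S_i^*S_j=0$ for
$i\ne j$. Put $S_w=S_{i_1}\cdots S_{i_k}$ for $w=i_1\dots i_k$. We write
$\fS$ for the \wot-closed span of the $S_w$, and $\fW$ for the von Neumann
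algebra they generate. The closed span of $\fS\M$ is denoted by
$\fS[\M]$. Apart from the standard form of a finite dimensional
C*-algebra, the proof of the structure theorem quotes three results.

\medskip
\noindent\textit{The dilation theorem} \cite{Fra,Bun,Pop}.
Let $A=(A_1,\dots,A_n)$ act on $\V$ and be contractive, meaning that
$\sum_iA_iA_i^*\le I$. Then there is an $n$-tuple $S$ as above on a space
$\H\supset\V$ with $S_i^*|_\V=A_i^*$ and $\fS[\V]=\H$. This
\textit{minimal isometric dilation} is unique up to a unitary fixing $\V$.

\medskip
\noindent\textit{The Wold decomposition} \cite{Pop}.
Let $\X=\ran(I-\sum_iS_iS_i^*)$. Then $\H$ is the orthogonal sum of the
reducing subspaces
\[
 \H_p=\bigoplus_{w\in\F_n}S_w\X
 \qquad\text{and}\qquad
 \H_c=\bigcap_{k\ge0}\ \bigoplus_{|w|=k}S_w\H .
\]
On the \textit{pure part} $\H_p$, we have $S\simeq L^{(r)}$, where
$r=\dim\X$ is the \textit{pure rank}. On the \textit{Cuntz part} $\H_c$,
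we have $\sum_iS_iS_i^*=I$.

\medskip
\noindent\textit{Left ideals} \cite[Proposition~II.3.12]{Tak}.
A \wot-closed left ideal in a von Neumann algebra $\fW$ equals $\fW P$
for some projection $P\in\fW$.

\medskip
Call an $\fS$-invariant subspace $\N$ \textit{pure} if $S|_\N$ is
unitarily equivalent to a multiple of $L$. The subspaces
$\N_k=\bigoplus_{|w|=k}S_w\N$ decrease with $k$. By the Wold
decomposition of $S|_\N$, purity means that $\bigcap_k\N_k=\{0\}$, and
the multiplicity is then $\dim(\N\ominus\N_1)$. The projection onto
$\N_k$ is $\sum_{|w|=k}S_wP_\N S_w^*$. So $\N$ is pure if and only if
\begin{equation}\label{E:pure}
 \lim_{k\to\infty}\sum_{|w|=k}\|P_\N S_w^*y\|^2=0
\end{equation}
for every $y\in\H$, and it is enough to check this for $y$ in a total set.

\section{Main Results}\label{S:main}

Let $A$ be a contractive $n$-tuple on a finite dimensional space $\V$,
with minimal isometric dilation $S$. Let $\fA$ be the unital algebra
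generated by $A$. Define $\td\V$ to be the span of those minimal non-zero
$\fA^*$-invariant subspaces on which $\sum_iA_iA_i^*$ is the identity.
Let $\td A$ and $\td\fA$ be the compressions of $A$ and $\fA$ to $\td\V$.

The structure theorem \cite[Theorem~6.5]{DKS} is stated in full as
Theorem~\ref{main}. It says that $\td\fA$ is a C*-algebra, that $\td\V$
generates the Cuntz part, and that
\[
 \fS=\fW P_{\td\V}+\bigl(0_{\td\V}\oplus\fL_n^{(\alpha)}\bigr),
 \qquad
 \alpha=(n-1)\dim\td\V+\rank\Bigl(I-\sum_iA_iA_i^*\Bigr),
\]
with the first summand read off from the blocks of $\td\fA$.

Instead of starting with $\td\V$ and showing that its projection lies in
$\fS$, we start with a projection $P$ in $\fS$ whose corner is
self-adjoint by construction, and then find its range. In
Section~\ref{S:words} we show that vectors in $\ker P$ satisfy a weak
form of \eqref{E:pure}. In Section~\ref{S:findim}, a sum over a finite
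basis turns this into \eqref{E:pure} itself. Thus $\ker P$ is the largest
pure invariant subspace, and the rest follows quickly.

\section{Long Words}\label{S:words}

In this section, $S$ is any $n$-tuple of isometries with orthogonal
ranges. Let $\fS_k$ be the \wot-closed span of $\{S_w:|w|\ge k\}$, and set
\[
 \fJ=\bigcap_{k\ge0}\fS_k .
\]
The first lemma and its proof come from \cite{DKP}.

\begin{lem}\label{ideal}
There is a projection $P\in\fS$ such that $\fJ=\fW P=\fS P$. The subspace
$P\H$ is invariant for $\fS^*$.
\end{lem}

\Prf Multiplication by $S_i$ on either side preserves $\fS_k$. Also
$S_i^*\fS_{k+1}\subset\fS_k$, because for non-empty $w$, the product
$S_i^*S_w$ is either zero or a word which is one letter shorter. So $\fJ$
is stable under left multiplication by every $S_i$ and $S_i^*$. Being
\wot-closed, it is a left ideal of $\fW$, and thus $\fJ=\fW P$ for a
projection $P\in\fJ\subset\fS$. Then
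$\fW P=\fJ P\subset\fS P\subset\fW P$. Finally, $PS_i\in\fJ$ gives
$PS_i=PS_iP$, so $S_i^*P\H\subset P\H$.
\bx

We keep this meaning of $P$ from now on. Part (ii) of the next lemma is
the key step.

\begin{lem}\label{RL}
\textup{(i)} Every pure invariant subspace is contained in $\ker P$.

\textup{(ii)} If $Px=0$, then for every $y\in\H$,
\[
 \lim_{k\to\infty}\sum_{|w|=k}|(S_wx,y)|^2=0 .
\]
\end{lem}

\Prf (i) If $\N$ is invariant, then $\fS_k\N\subset\N_k$. Hence
$P\N\subset\bigcap_k\N_k$, which is zero when $\N$ is pure.

(ii) Denote the sum by $c_k$. The isometries $S_w$ with $|w|=k$ have
orthogonal ranges. So $c_k\le\|x\|^2\|y\|^2$ by Bessel's inequality, and
the norm convergent sum
\[
 T_k=\sum_{|w|=k}(y,S_wx)\,S_w
\]
is an element of $\fS_k$ satisfying
\[
 T_k^*T_k=c_kI \qquad\text{and}\qquad (T_kx,y)=c_k .
\]
Suppose that $c_k\ge\eps>0$ along a subsequence. The corresponding $T_k$
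are bounded, so they have a \wot-cluster point $T$, and $(Tx,y)\ge\eps$.
But $T$ lies in every $\fS_k$, and hence in $\fJ=\fW P$. Therefore
$Tx=0$, a contradiction.
\bx

\begin{eg}
Let $S$ be the minimal dilation of scalars $\eta_i$ with
$\sum_i|\eta_i|^2=1$, acting on $\V=\bbC v$ with $\|v\|=1$. For $x=y=v$,
the operator $T_k$ is the $k$th power of the isometry
$\sum_i\bar\eta_iS_i$. This isometry fixes $v$ and is a shift on
$\V^\perp$, so $T_k$ converges weakly to $vv^*$. Limits of powers of this
kind occur in the study of atomic representations \cite{DP}. The
operators $T_k$ take the place of these powers in general.
\end{eg}

\section{Finite Dimensional $n$-tuples}\label{S:findim}

We return to the setting of Section~\ref{S:main}, so that $S$ is the
minimal isometric dilation of $A$ and $\dim\V<\infty$.

\begin{lem}\label{pure}
The range of $P$ is contained in $\V$, and $P^\perp\H$ is the largest
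pure invariant subspace.
\end{lem}

\Prf The vectors $y=S_uv$, for $u\in\F_n$ and $v\in\V$, are total in
$\H$. Fix one of them. If $|w|\ge|u|$, then $S_w^*S_u$ is either zero or
the adjoint of a word, and so $S_w^*y\in\V$. Hence the invariant subspace
$\V^\perp$ satisfies \eqref{E:pure}. By Lemma~\ref{RL}(i),
$P\H\subset\V$.

Choose an orthonormal basis $e_1,\dots,e_s$ for $\V\ominus P\H$. For
$k\ge|u|$,
\[
 \sum_{|w|=k}\|P^\perp S_w^*y\|^2
 =\sum_{j=1}^s\sum_{|w|=k}|(S_we_j,y)|^2 ,
\]
and this tends to $0$ by Lemma~\ref{RL}(ii). Thus $P^\perp\H$ is pure. It
contains every pure invariant subspace by Lemma~\ref{RL}(i).
\bx

\begin{lem}\label{identify}
We have $P\H=\td\V$ and $\fS[\td\V]=\H_c$. Moreover $\td\fA$ is a
C*-algebra, and it equals $P\fS|_{\td\V}$.
\end{lem}

\Prf By Lemmas~\ref{ideal} and~\ref{pure}, $P\H$ is an $\fA^*$-invariant
subspace of $\V$. The compression of $\fA$ to $P\H$ is the algebra
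spanned by the operators $PS_w|_{P\H}$. As it is finite dimensional, it
equals $P\fS|_{P\H}=P\fW|_{P\H}$, which is self-adjoint. Consequently
$P\H$ is a direct sum of minimal $\fA^*$-invariant subspaces. Since
$\H_p$ is pure, $P\H\subset\H_c$. So for $v\in P\H$, we have
$\sum_iA_iA_i^*v=P_\V\sum_iS_iS_i^*v=v$. This shows that
$P\H\subset\td\V$.

Both remaining claims follow from one observation. \textit{Suppose that
$\M$ is invariant for $\fS^*$, that $\sum_i\|S_i^*y\|^2=\|y\|^2$ for all
$y\in\M$, and that $P\M=\{0\}$. Then $\M=\{0\}$.} Indeed, for $y\in\M$,
\[
 \|y\|^2=\sum_{|w|=k}\|S_w^*y\|^2=\sum_{|w|=k}\|P^\perp S_w^*y\|^2 ,
\]
which tends to $0$ by Lemma~\ref{pure}.

Let $\M$ be one of the minimal subspaces which define $\td\V$. It is
invariant for $\fS^*$, and the observation shows that $P\M\ne\{0\}$.
Since $P\in\fS^*$, we have $P\M=\M\cap P\H$. This is $\fA^*$-invariant,
so it equals $\M$ by minimality. Therefore $\td\V=P\H$.

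Finally, $\fS[\td\V]$ lies in $\H_c$. It reduces $S$, because for
$v\in\td\V$, the vector $S_i^*S_wv$ is either zero, or of the form
$S_{w'}v$, or $S_i^*v\in\td\V$. The observation applied to
$\M=\H_c\ominus\fS[\td\V]$ yields $\fS[\td\V]=\H_c$.
\bx

It remains to count multiplicities, which is done essentially as in
\cite{DKS}.

\begin{lem}\label{count}
The pure rank of $S$ is $r=\rank(I-\sum_iA_iA_i^*)$. The pure subspace
$\td\V^\perp$ has multiplicity $(n-1)\dim\td\V+r$.
\end{lem}

\Prf The projection $P_\X$ annihilates $S_w\V$ for every non-empty word
$w$. So $\X=P_\X\V$, and $\dim\X=\rank P_\X P_\V=\rank P_\V P_\X P_\V$.
But $P_\V P_\X|_\V=I-\sum_iA_iA_i^*$.

Each $v\in\td\V\subset\H_c$ equals $\sum_iS_i(S_i^*v)$, and thus
$\td\V\subset\bigoplus_iS_i\td\V$. Since
$\H=\X\oplus\bigoplus_iS_i\td\V\oplus\bigoplus_iS_i\td\V^\perp$, we obtain
\[
 \td\V^\perp\ominus\bigoplus_iS_i\td\V^\perp
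 =\X\oplus\Bigl(\Bigl(\bigoplus_iS_i\td\V\Bigr)\ominus\td\V\Bigr).
\]
This has dimension $r+(n-1)\dim\td\V$.
\bx

\begin{thm}[Davidson--Kribs--Shpigel]\label{main}
Let $S$, acting on $\H=\H_c\oplus\H_p$, be the minimal isometric dilation
of a contractive $n$-tuple $A$ on a finite dimensional space $\V$. Then
the pure rank is $r=\rank(I-\sum_iA_iA_i^*)$, the Cuntz part is
$\H_c=\fS[\td\V]$, and $\td\fA$ is a C*-algebra. Write
\[
 \td\V=\bigoplus_{g\in G}\V_g^{(m_g)}
 \qquad\text{and}\qquad
 \td\fA=\bigoplus_{g\in G}\B(\V_g)^{(m_g)},
\]
and put $d_g=\dim\V_g$, $\alpha_g=(n-1)d_g$ and
$\alpha=r+\sum_g\alpha_gm_g$. Then, up to unitary equivalence,
\[
 \H=\bigoplus_{g\in G}\H_g^{(m_g)}\oplus\H_p=\td\V\oplus\K_n^{(\alpha)},
 \qquad\text{where}\quad \H_g=\V_g\oplus\K_n^{(\alpha_g)} .
\]
If $P_g$ is the projection of $\H_g$ onto $\V_g$, then
\[
 \fS=\bigoplus_{g\in G}\bigl(\B(\H_g)P_g\bigr)^{(m_g)}
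 \;+\;\bigl(0_{\td\V}\oplus\fL_n^{(\alpha)}\bigr).
\]
\end{thm}

\Prf The first assertions, and the identification of $S|_{\td\V^\perp}$
with $L^{(\alpha)}$, are contained in Lemmas~\ref{pure}--\ref{count}.

Write $\td A=\bigoplus_g(A^g)^{(m_g)}$, where the $n$-tuple $A^g$
generates $\B(\V_g)$. Since $\td\V\subset\H_c$, we have
$\sum_iA^g_i(A^g_i)^*=I$. Let $S^g$ be the minimal isometric dilation of
$A^g$, acting on $\H_g$. Lemma~\ref{count} applied to $A^g$ gives
$\H_g=\V_g\oplus\K_n^{(\alpha_g)}$. Both $S|_{\H_c}$ and
$\bigoplus_g(S^g)^{(m_g)}$ are minimal isometric dilations of $\td A$, so
we may identify them by a unitary fixing $\td\V$.

Because $P=P_{\td\V}$ belongs to $\fS$, we have $\fS=\fS P+\fS P^\perp$,
and both summands are \wot-closed. The second is the closed span of the
operators $S_wP^\perp=0\oplus L_w^{(\alpha)}$, and so equals
$0\oplus\fL_n^{(\alpha)}$. The first contains $P\fS P$, which is $\td\fA$
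extended by zero. So it is the closed span of the products $S_wX$ for
$X\in P\fS P$. Now $P\fS P$ is spanned by the operators $(uv^*)^{(m_g)}$
for $g\in G$ and $u,v\in\V_g$, and
\[
 S_w\,(uv^*)^{(m_g)}=\bigl((S^g_wu)v^*\bigr)^{(m_g)} .
\]
The vectors $S^g_wu$ are total in $\H_g$. Therefore
$\fS P=\bigoplus_g(\B(\H_g)P_g)^{(m_g)}$.
\bx

\begin{rem}
Finite dimensionality is essential in Lemma~\ref{pure}. There are atomic
representations of the Cuntz algebra which are inductive limits of the
left regular representation \cite{DP}. For these, Lemma~\ref{RL}(i) gives
$P=0$, although $\H=\H_c$ is not pure.
\end{rem}

We finish by recovering the two main consequences drawn in \cite{DKS}.

\begin{cor}\label{invariants}
Two contractive $n$-tuples $A$ and $B$ on finite dimensional spaces have
unitarily equivalent minimal isometric dilations if and only if
\[
 \rank\Bigl(I-\sum_iA_iA_i^*\Bigr)=\rank\Bigl(I-\sum_iB_iB_i^*\Bigr)
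\]
and $\td A$ is unitarily equivalent to $\td B$.
\end{cor}

\Prf A unitary equivalence between the dilations preserves the pure rank
and the largest pure invariant subspace. So it carries $\td\V_A$ onto
$\td\V_B$, and intertwines the compressions $\td A$ and $\td B$.
Conversely, the rank determines the pure part, and the Cuntz part is the
minimal isometric dilation of $\td A$.
\bx

For an operator $T$, let $\beta_\fS(T)$ be the supremum of
$\|P_\N^\perp TP_\N\|$ over all $\fS$-invariant subspaces $\N$. The
algebra is \textit{hyper-reflexive} with constant $C$ if
$\dist(T,\fS)\le C\beta_\fS(T)$ for all $T$. As in \cite{DKS}, we use a
theorem of Bercovici \cite{Ber}: a unital \wot-closed algebra whose
commutant contains two isometries with orthogonal ranges is
hyper-reflexive with constant $3$. It applies to $\fL_n^{(\alpha)}$,
which commutes with the right shifts. The argument below follows the plan
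of \cite{DP,DKS}, and slightly improves the constant $5$ of \cite{DKS}.

\begin{cor}\label{hyper}
The algebra $\fS$ of Theorem~\ref{main} is hyper-reflexive with constant
$(\pi^2+10)^{1/2}<5$.
\end{cor}

\Prf Each $S^g$ is irreducible, since its algebra contains $\B(\H_g)P_g$.
So is $L$, since $I-\sum_iL_iL_i^*$ is the rank one projection onto a
cyclic vector. Thus $S$ is a finite direct sum of irreducible $n$-tuples,
and $\fW'$ is finite dimensional.

Fix $T$ and let $\beta=\beta_\fS(T)$. For a projection $Q\in\fW'$, both
$Q\H$ and $Q^\perp\H$ are invariant, so $\|TQ-QT\|\le\beta$. A unitary
$U\in\fW'$ equals $\frac12\int_0^{2\pi}e^{i\theta}Q_\theta\,d\theta$,
where $Q_\theta$ is its spectral projection for the half circle centred
at $e^{i\theta}$. Hence $\|TU-UT\|\le\pi\beta$. Averaging $UTU^*$ over
the compact unitary group of $\fW'$ produces $W\in\fW$ with
$\|T-W\|\le\pi\beta$. By Lemma~\ref{ideal}, $WP\in\fS$.

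Every subspace invariant for $\fS|_{P^\perp\H}\simeq\fL_n^{(\alpha)}$ is
invariant for $\fS$. So Bercovici's theorem and \wot-compactness provide
$Y\in\fS P^\perp$ with $\|P^\perp TP^\perp-Y\|\le3\beta$. Also
$\|PTP^\perp\|\le\beta$. Therefore
\begin{align*}
 \|T-WP-Y\|^2
 &\le\|(T-W)P\|^2+\|PTP^\perp\|^2+\|P^\perp TP^\perp-Y\|^2\\
 &\le(\pi^2+10)\beta^2 ,
\end{align*}
as required.
\bx

\end{document}
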